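\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\Bbbk}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Harmonic spinors on diffeomorphic algebraic manifolds]
{Arbitrarily many harmonic spinors on\\ diffeomorphic algebraic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The topology of a closed spin manifold gives, through the index
theorem, a lower bound for the dimension of the space of harmonic
spinors. Ammann, Dahl and Humbert~\cite{ADH} proved that generic
Riemannian metrics attain this bound. In general there is no
topological upper bound: Hitchin~\cite{hi} found metrics on $S^3$
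with arbitrarily many harmonic spinors.

K\"ahler metrics are much more rigid. A spin structure on a compact
K\"ahler manifold $X$ is a square root $\theta_X=\OO(\frac12K)$ of the
canonical bundle, and by~\cite{hi} the space of harmonic spinors has
dimension
$$
h(X)=\sum_i \dim H^i(X,\theta_X)\ .
$$
In low dimensions this number is bounded by the topology. For a curve
of genus $g$, Clifford's theorem gives $h\le g+1$. For a surface of
signature $\tau$, the inequality $2h^0(\theta)\le p_g+1$ and
Riemann--Roch give $h\le 2p_g+2+\frac18\tau$. This raises:

\medskip\noindent
{\bf Problem 1.} {\sl Is $h(X)$ bounded as $X$ runs over the K\"ahler
complex structures on a fixed closed spin manifold?}
\medskip

The number $h(X)$ can jump at special complex structures. Hitchin
conjectured that a generic simply connected spin surface has no
harmonic spinors beyond those required by the index.
Kotschick~\cite{ko} disproved this: on suitable components of the
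moduli space, the excess $h-|\chi(\theta)|$ is as large as one likes.
By the bound above, his surfaces must change their diffeomorphism type
as the excess grows. So a weak form of the conjecture remains:

\medskip\noindent
{\bf Problem 2.} {\sl Is the excess bounded on a fixed manifold, if one
considers only complex structures which are generic in their
components of the moduli space?}
\medskip

Schreieder and Tasin~\cite{ST} showed that Chern numbers can be
unbounded on a fixed manifold. Their examples are projective bundles,
and a spin projective bundle has no harmonic spinors.

We show that both problems have a negative answer.

\begin{thm}\label{main}
In every sufficiently large even dimension there is a closed simply
connected spin manifold with the following property. For each $k$ it
carries a projective complex structure $X$ such that
$$
\sum_i\dim H^i(\OO(\tfrac12K))\ \ge\ |\chi(\OO(\tfrac12K))|+k
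$$
holds for $X$ and for all sufficiently small deformations of $X$.
\end{thm}

The dimensions we obtain are very large, and we do not determine where
boundedness first fails.

The main ingredient is a symmetry which harmonic spinors detect and
harmonic forms do not. Sections of $\theta$ are of no use for this,
since their squares are holomorphic forms. As in~\cite{ko}, the spinors
come from $H^1(\theta)$. Recall that an action of a group of odd order
which preserves the spin structure lifts uniquely to $\theta$,
compatibly with its action on $K$. All our spin manifolds are
connected.

\begin{thm}\label{seed}
Let $p\ge5$ be a prime and let $b\ge p$. There are a projective spin
manifold $F$, of complex dimension divisible by $4$, a free action of
$G=\Z/p$ on $F$, and an integer $n$ whose prime factors are $p$ and
primes greater than $b$, such that:

(i) $H_1(F;\Z)=0$, and $F$ has no non--zero holomorphic vector fields;

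(ii) $G$ acts trivially on $H^*(F;\kk)$ for every field $\kk$ whose
characteristic does not divide $n$;

(iii) $G$ acts non--trivially on $H^1(F,\theta_F)$.

\noindent
Moreover, there are finitely many smooth connected hypersurfaces
$Z_j\subset F$ such that (iii) holds for small $t$ in every
$G$--equivariant deformation $F_t$ over a disc to which the $Z_j$
extend.
\end{thm}

Theorem~\ref{seed} gives fibrations whose singular fibres produce
harmonic spinors, but are invisible in cohomology away from $n$.
Homologically invisible singular fibres were constructed, for other
purposes, by Corr\^ea and Koll\'ar~\cite{CK} and by Corr\^ea, Koll\'ar,
Schreieder and Wang~\cite{CKSW}, and we owe the idea of using them to
this work. We combine two such fibrations with coprime values of $n$,
as in Zabrodsky's mixing of homotopy types~\cite{za}. Their
discriminants can then cross arbitrarily often while the topology
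stays bounded.

\bigskip

We begin with Theorem~\ref{seed}. Let
$\T=\{t\in(\C^*)^p:\prod t_i=1\}$. The elementary symmetric functions
$u=(u_1,\dots,u_{p-1})$ identify $\T/S_p$ with $\C^{p-1}$. Put
$$
\delta=\prod_{i<j}(t_i-t_j)\ ,\qquad \Delta=\delta^2\ ,\qquad
U=\{u:\Delta(u)\neq0\}\ .
$$
The scalar action of $\mu_p$ on $\T$ preserves $\Delta$ and the volume
form $du$. On $\C^{p-1}$ it is free except at $0\in U$. Let $m$ be the
product of a large power of $2$ and a large power of $p$, and put
$$
\widetilde V=\{(\lambda,u)\in\C^*\times U:\lambda^m\Delta(u)=1\}\ ,
\qquad V=\widetilde V/\mu_p\ ,
$$
where $\zeta(\lambda,u)=(\zeta^{-1}\lambda,\zeta u)$. The variety $V$
is smooth and carries the nowhere vanishing form
$\Omega=\lambda^p\,du$. The group $\mu_m$ acts on $V$ through
$\lambda$, with quotient $U/\mu_p$. We let $G\subset\mu_m$ be the
subgroup of order $p$.

The first lemma is a variant of known calculations for affine Artin
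groups, compare~\cite{CMS}.

\begin{lem}\label{open}
$G$ acts trivially on $H^*(V;\kk)$ if $\operatorname{char}\kk\neq p$.
\end{lem}
\begin{proof}
The part of $H^*(\widetilde V;\kk)$ on which $G$ acts non--trivially is
$H^*(U;\mathcal L)$, where $\mathcal L$ has fibre
$\kk[x]/(1+x^{m/p}+\dots+x^{(p-1)m/p})$, and a loop along which
$\Delta$ winds $e$ times acts by $x^e$. As $p^2\mid m$, the element
$x^e-1$ is invertible for $0<e<p^2$.

The map $t\mapsto(t_i/|t_i|)$ induces a map $\rho$ from $U$ to the
simplex of conjugacy classes of $SU(p)$. The preimage of a small
neighbourhood of a point with stabilizer $R\subset S_p$ is homotopy
equivalent to the space of regular $R$--orbits in the Lie algebra of
$\T$. The circle acts on this space by scalars, and the winding number
of $\Delta$ along an orbit is the number of roots of $R$. At a boundary
point of the simplex this number lies between $2$ and $p(p-1)$, so
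$\mathcal L$ has no cohomology there. The preimage of the open simplex
is its product with $\R^{p-1}$.

By the Leray spectral sequence, $H^*(U;\mathcal L)$ is the compactly
supported cohomology of the open simplex with coefficients in the fibre
of $\mathcal L$ at $u=0$. The maps
$(\lambda,u)\mapsto(\lambda,\zeta u)$ fix this fibre and, having odd
order, preserve the orientation of the simplex. So they act trivially.
The deck group of $\widetilde V\to V$ therefore acts on
$H^*(U;\mathcal L)$ as $G$ does, and has no invariants.
\end{proof}

Let $L$ be the smooth projective toric compactification of
$\T/\mu_p=(\C^*)^p/\C^*$ defined by the Weyl chambers. Then
$\overline U=L/S_p$ compactifies $U/\mu_p$.

We call a reduced divisor $D=D_1+\dots+D_r$ on a normal variety
{\em simple} if each $x\in D$ has an analytic chart $\C^{p-1}/I_x$ of
the following kind. The group $I_x$ is finite, diagonal and without
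reflections. The $D_i$ through $x$ are given by distinct coordinate
hyperplanes, and $I_x$ acts freely outside these. The $D_i$ need not be
connected.

\begin{lem}\label{compact}
There is a $\mu_m$--equivariant projective compactification $A$ of $V$,
with simple boundary $D$ and a morphism $\pi\colon A\to\overline U$,
such that:

(a) no prime $\le b$ divides any $|I_x|$;

(b) the divisor of $\Omega$ is even;

(c) $G$ acts trivially on $H^*(A;\kk)$ if
$\operatorname{char}\kk\ne p$;

(d) $H_1(A_\reg;\Z)=0$.
\end{lem}
\begin{proof}
A point $y\in L$ determines an ordered partition of $\{1,\dots,p\}$
into $s$ blocks, the coordinates in each block being defined up to a
common factor. Its stabilizer in $S_p$ multiplies each block by a root
of unity. So it is an extension of an abelian group by the reflection
group $R$ which permutes equal coordinates within the blocks. Near $y$
we have $L/R\cong\C^{s-1}\times\C^{p-s}$. Up to a unit, $\Delta$ is a
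monomial on the first factor, with all exponents negative, times the
discriminant of $R$ on the second.

Principalize the zero divisor of $\Delta$ in these orbifold charts by
the canonical algorithm of~\cite{BM}. It commutes with local analytic
isomorphisms. Hence the blow--ups glue, and their centres are products
with $\C^{s-1}$. We obtain a projective compactification of $U/\mu_p$
with simple boundary, such that $\Delta$ has non--zero order along
{\em every} boundary component. It does not depend on $m$.

Let $A_0$ be its normalization in $V$. Near the boundary this covering
is dominated by one which takes roots of the boundary coordinates. So
$A_0$ has simple boundary, and the stabilizers in $\mu_m$ act
diagonally in the charts. Since $(\lambda^p)^{m/p}=\Delta^{-1}$, we can
choose $m$ so that all ramification indices along the boundary are
divisible by $2p$. Then $G$ and $-1\in\mu_m$ fix the boundary
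pointwise. As $-1$ changes the sign of $\Omega$, the order of $\Omega$
along each boundary component is even. Thus $A_0$ satisfies (b).

To obtain (a) we use weighted blow--ups, as in~\cite{be}, taking care
to preserve (b). We remove the primes $\ell\le b$ in decreasing order.
The characters of $I_x$ on the equations of the $D_i$ embed it in
$(\C^*)^r$. Let $\gamma\in(\C^*)^r$ have order $\ell$, say with
$\gamma_1\ne1$. The set $Z_\gamma=\{x:\gamma\in I_x\}$ is a closed
subvariety of $D_1$, given in each chart by the fixed subspace of
$\gamma$. Let $x_1$ be the coordinate defining $D_1$, and let $\gamma$
act on $x_j$ by $\exp(2\pi i c_j/\ell)$. We take $0\le c_j<\ell$ for
$j>1$, but allow any positive representative $c_1$.

The weights $c_j$ define a filtration which is independent of the
chart. Indeed, $x_1$ is unique up to a unit, and for $j>1$ a monomial
with the same $\gamma$--character as $x_j$ has weight at least $c_j$.
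So there is a global weighted blow--up of $Z_\gamma$. Locally it is the
toric star subdivision at the lattice vector $c/\ell$. The new boundary
is simple, and each local group over $x\in Z_\gamma$ has order dividing
one of the non--zero numbers $|I_x|c_j/\ell$.

In the chart, $\Omega$ is a unit times
$\bigwedge x_j^{a_j-1}dx_j$, with all $a_j$ odd. If the integer
$\sum a_jc_j/\ell$ is odd, then so is the corresponding integer for the
primitive vector on the ray of $c/\ell$, and $\Omega$ has even order
along the exceptional divisor. Replacing $c_1$ by $c_1+\ell$ changes
this parity. By the Chinese remainder theorem we can therefore choose
$c_1$ so that (b) is preserved and no prime in $[\ell,b]$ divides
$c_1$. We take the least such $c_1$ on each component of $Z_\gamma$,
so that the blow--up is $\mu_m$--equivariant.

The blow--up introduces no prime in $(\ell,b]$, and it lowers the
$\ell$--adic valuation of the local orders over $Z_\gamma$. Only
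finitely many $\gamma$ occur at the points where this valuation is
maximal. Treating them in turn lowers the maximum. After finitely many
steps we obtain $A$ satisfying (a) and (b).

In a chart of $A_0$ at a boundary point $x$, the group $G$ acts through
the torus of diagonal unitary matrices. This connected group lifts
through all the blow--ups. So $G$ acts trivially on the cohomology of
the fibre of $A\to A_0$ over $x$. The non--trivial part of $H^*(A;\kk)$
is thus that of $H^*_c(V;\kk)$, and (c) follows from Lemma~\ref{open}
and Poincar\'e duality.

It remains to prove (d). By~\cite{ng}, $\pi_1(U)$ is the affine Artin
group whose diagram is a $p$--cycle, generated by meridians $\sigma_i$
of $\{\Delta=0\}$. Its abelianized commutator subgroup is generated
over $\Z[x^{\pm1}]$ by the $v_i=\sigma_i\sigma_0^{-1}$. The braid
relations give $(x^2-x+1)(v_i-v_{i+1})=0$, so $x-1$ acts invertibly.
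The commutation relations give $(x-1)(v_i-v_j)=0$ for non--adjacent
$i,j$. As $p\ge5$, all $v_i$ vanish. Hence $H_1(\widetilde V;\Z)$ is
generated by $\sigma_0^m$, which maps to a meridian of $D$ and dies in
$A_\reg$.

If $H_1(A_\reg;\Z)\neq0$, it follows that $\widetilde V\to V$ extends
to an unramified covering of $A_\reg$, and by (a) of $A$. Then
$\lambda^p$ has order divisible by $p$ along every meromorphic arc in
$V$. But consider the arc
$$
\lambda t=(z^\alpha,1,2,\dots,p-2,z^\beta)\ ,\qquad
\alpha+\beta=p-1\ ,\quad \alpha-\beta=m/p\ .
$$
Here $\lambda^p$ has order $p-1$ and $\Delta$ has order $-(p-1)m/p$.
After multiplying $\lambda$ by a unit, the arc lies in $V$. This is a
contradiction.
\end{proof}

By (b), $\theta_A=\OO(\frac12\operatorname{div}\Omega)$ is a spin
structure on the orbifold $A$. Its sections are the meromorphic
functions $f$ for which $f^2\Omega$ is locally square integrable. The
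group $\mu_m$ acts on it through its action on functions. On $G$ this
is the spin action, because $G$ preserves $\Omega$.

Let $P\in\overline U$ be the image of $t=(1,\dots,1)$. Put
$\mathcal K=\pi^{-1}(P)$, and let $\mathcal U\subset A$ be the preimage
of a small ball around $P$. As $\mu_p$ acts freely near $(1,\dots,1)$,
we can regard $\lambda$ as a meromorphic function on $\mathcal U$.
Since $m$ is large, there is an integer $w$ prime to $p$ such that
$s=(2w+p)/m$ satisfies
\begin{equation}\label{s}
\frac2p<2s-1<\frac2{p-1}\ .
\end{equation}

\begin{lem}\label{class}
The function $\lambda^w$ is a section of $\theta_A$ on
$\mathcal U\setminus\mathcal K$. As a \v Cech cocycle for the covering
$\{\mathcal U,A\setminus\mathcal K\}$ it defines a non--zero class
$\xi\in H^1(A,\theta_A)$.
\end{lem}
\begin{proof}
Up to a constant, $du=\delta\,\omega$, where $\omega$ is the invariant
volume form of $\T$. So $|\lambda^{2w}\Omega|$ is a constant times
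$|\delta|^{1-2s}|\omega|$. Near a point where the largest set of equal
coordinates has $j\ge2$ elements, $|\delta|^{-c}$ is square integrable
exactly when $c<2/j$, see~\cite{mu}. By~\eqref{s}, $\lambda^w$ is a
section on $\mathcal U\setminus\mathcal K$, but not on $\mathcal U$.

Suppose that $\lambda^w=f_1-f_2$, with sections $f_1$ on $\mathcal U$
and $f_2$ on $A\setminus\mathcal K$. We may assume that both have
weight $w$ under $\mu_m$. Then $f_2$ is meromorphic on $A$, and
$f_2=\lambda^wg$ for a regular function $g$ on $U$ with
$g(\zeta u)=\zeta^wg(u)$ for $\zeta\in\mu_p$. Integrability shows that
$g$ has no pole along $\{\Delta=0\}$. Thus $g$ is a symmetric linear
combination of characters $t^\nu$, where $\sum\nu_i=0$ and
$\nu_i-\nu_j\in\Z$.

Let $z=t_1/t_2$ tend to $\infty$, keeping the ratios of
$t_2,\dots,t_p$ bounded and generic. Then $|t^\nu|\sim|z|^{\nu_1}$ and
$|\delta|\sim|z|^{(p-1)/2}$. Square integrability of
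$g^2\delta^{1-2s}\omega$ and~\eqref{s} give
$$
2\nu_1<(2s-1)(p-1)/2<1
$$
for all $\nu$ which occur. Letting $z\to0$ gives $2\nu_1>-1$. By
symmetry $|\nu_i|<\frac12$ for all $i$, so $\nu=0$. Thus $g$ is
constant, and it vanishes because $p\nmid w$. Then $\lambda^w=f_1$,
which is impossible.
\end{proof}

The singularities of $A$ need not have a spin resolution. We absorb
them into an abelian fibration, using a covering in the manner of
Kawamata~\cite{ka}. To keep $H_1$ zero, we twist this covering over a
Godeaux--Serre variety~\cite{se} with perfect fundamental group.

\begin{proof}[Proof of Theorem~\ref{seed}]
Let $n$ be $p$ times the least common multiple of the $|I_x|$. Consider
the $G$--linearized orbifold line bundles $\OO(D_1),\dots,\OO(D_r)$,
together with $\OO$ twisted by a non--trivial character of $G$. Each
isotropy group of the orbifold $[A/G]$ has order dividing $n$ and acts
faithfully on their sum. Repeat each bundle $\dim A+4$ times, to get a
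list $L_1,\dots,L_k$.

Choose a prime $q\equiv1\pmod n$. The group $S_0=SL_n(\F_q)$ is
perfect, with centre $\mu_n$. Put $S=S_0^k$, $\mu=\mu_n^k$ and
$W=S/\mu$. Let $E$ be the sum of $2|S_0|$ copies of the representation
of $S_0$ induced from a faithful character of its centre. Then $W$ acts
freely on $\mathbb P(E)^k$ outside a set of codimension greater than
$3$. General invariant hypersurfaces of multidegree $(d,\dots,d)$, with
$d$ a large multiple of $2|S_0|$, cut out a smooth threefold $B'$ on
which $W$ acts freely.

By the Lefschetz theorems, $B'$ is simply connected with Picard group
$\Z^k$. So $B=B'/W$ has $H_1(B;\Z)=0$, and
$H^2(B;\Z)=\operatorname{Pic}B=n\Z^k$ consists of the bundles on which
$\mu$ acts trivially. By adjunction,
$K_{B'}=\OO(2\kappa,\dots,2\kappa)$ with $\kappa$ a positive multiple
of $|S_0|$. Hence $B$ is spin and $\theta_B$ has no base points. Fix a
section $\beta$ of $\theta_B$ with smooth divisor.

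Choose $e_j\in\Z^k$ congruent modulo $n$ to the $j$th unit vector. Let
$\mathcal L_j$ be $L_j\boxtimes\OO(e_j)$ on $A\times B'$, twisted by an
ample bundle from $A/G$. If these choices are sufficiently positive,
then $\mathcal L_j^n$ is the pullback of a very ample bundle on
$(A/G)\times B$. Take general sections $s_j$ of these very ample
bundles, and form the covering
$$
Y=\{y_j^n=s_j\ \text{for all } j\}\subset\bigoplus\mathcal L_j\ ,
\qquad Y/\mu=A\times B'\ .
$$
By Bertini's theorem, the divisors of the $s_j$ are irreducible. In the
orbifold charts they are smooth and have normal crossings with each
other, with $D$ and with $\operatorname{div}\beta$.

At most $\dim A+3$ of the $s_j$ vanish at a point. So the isotropy
groups of $[A/G]$ act freely on the charts of $Y$. It follows that $Y$
is smooth, and that every stabilizer for the action of $G\times S$ on
$Y$ lies in $G\times\mu$ and projects injectively to $\mu$. We may
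assume that $K_Y$ is ample. The bundle
$$
\theta_Y=(\theta_A\boxtimes\theta_{B'})\otimes
\OO\Big(\frac{n-1}2\sum_j\{y_j=0\}\Big)
$$
is an equivariant spin structure. The $S$--invariant part of its direct
image on $A\times B$ is $\theta_A\boxtimes\theta_B$.

Let $\mu$ act freely by translations on an abelian variety $T_0$. On
the variety $T_0^{|W|}$ of $\mu$--equivariant maps $S\to T_0$, the
group $S$ acts affinely, and its linear part permutes the factors. An
element of $S$ changes the sum of the coordinates by a constant. This
defines a homomorphism $S\to T_0$, which is trivial because $S$ is
perfect. So $S$ acts on the kernel $T$ of the sum, and $\mu$ acts
freely on $T$ by translations. The module $H_1(T;\Z)$ is a sum of
copies of the augmentation ideal of $\Z[W]$. Its coinvariants vanish,
because $W$ is perfect.

The group $G\times S$ acts freely on $Y\times T$, with $G$ acting only
on $Y$. We put
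$$
F=(Y\times T)/S\ .
$$
As $S$ preserves the holomorphic volume form of $T$, the bundle
$\theta_Y$ descends to a spin structure on $F$. Neither $Y$ nor $T$ has
a non--zero $S$--invariant vector field, so $F$ has no vector fields.

Let $Q$ be the complement of the divisors of the $s_j$ in
$A_\reg\times B$. Over $Q$, the manifold $F$ is a $T$--bundle with
linear monodromy group $W$, so this dense open part has the same $H_1$
as $Q$. By Lemma~\ref{compact}(d), $H_1(Q;\Z)$ is generated by the
meridians of the $k$ divisors. Their classes restrict to a basis of
$H^2(B;\Z)/n$, so the relations coming from $H_2(B;\Z)$ show that
$H_1(Q;\Z)/n=0$. In $F$, the $n$th multiple of each meridian dies. This
proves (i).

If $\operatorname{char}\kk\nmid n$, then
$H^*((Y\times T)/\mu;\kk)=H^*(A\times B'\times T;\kk)$, on which $G$
acts trivially by Lemma~\ref{compact}(c). The spectral sequence of the
free $W$--action gives (ii).

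The space $H^1(A\times B,\theta_A\boxtimes\theta_B)$ is a direct
summand of $H^1(F,\theta_F)$. It contains $\xi\otimes\beta\ne0$, on
which $G$ acts by a character $\psi\neq1$ because $p\nmid w$. This
proves (iii).

For the last assertion, write $\mathcal K\subset\mathcal U$ also for
the preimages in $F$, and put $f=\lambda^w\beta$. This is a meromorphic
section of $\theta_F$ on $\mathcal U$ with poles in $\mathcal K$. Up to
sign, our class is represented by $f\,\bar\partial\chi_0$, where
$\chi_0$ has compact support in $\mathcal U$ and equals $1$ near
$\mathcal K$. As $\lambda^p$ is a unit on $V$, the power $f^p$ extends
to a meromorphic section of $\theta_F^p$ on all of $F$. Let the $Z_j$
be the components of its divisor. They lie over the $D_i$, over
$\operatorname{div}\beta$ or over the divisors of the $s_j$, and so are
smooth.

Suppose that the $Z_j$ extend to $F_t$. Since $H^1(F,\OO)=0$, line
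bundles on the family are determined by their Chern classes. Hence
$f^p$ extends to a meromorphic section whose divisor is the same
combination of the deformed $Z_j$. Its $p$th root $f$ then extends to
$f_t$ near the support of $\chi_0$, with poles where $\chi_0=1$. The
$\psi$--components $\eta_t$ of $f_t\,\bar\partial_t\chi_0$ form a
continuous family of closed forms.

A section of $\theta_F$ with character $\psi$ would square to a
holomorphic form with character $\psi^2\neq1$, contradicting (ii). So
on the $\psi$--component there is a uniform elliptic estimate
$\|v\|_{H^1}\le C\|\bar\partial_tv\|_{L^2}$ for small $t$. If $\eta_t$
were exact for a sequence $t\to0$, a weak limit of primitives would
make $\eta_0$ exact. Thus (iii) persists.

Finally, we multiply $F$ by quintic threefolds with trivial action to
make its dimension divisible by $4$. This preserves all the properties.
\end{pf@placeholder}
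```

The last line above should read `\end{proof}`; the paper continues directly from there.

```latex
\bigskip

We turn to Theorem~\ref{main}. Apply Theorem~\ref{seed} with $p_1=5$
and $b=7$, and then with $p_2=7$ and $b=7n_1$. We obtain $F_1$ and
$F_2$, with groups $G_1$ and $G_2$, for which $n_1$ and $n_2$ are
coprime. Let $N\equiv1\pmod{70}$ be a positive integer. The following
construction is made for each index $\nu=1,2$, which we suppress.

Let $\Gamma=\F_p^2\times\F_p$ be the Heisenberg group, with product
$$
(v,a)(v',a')=(v+v',\,a+a'+\det(v,v'))\ ,
$$
and identify its centre with $G$. Put
$\widehat\Gamma=\Gamma\rtimes\langle\sigma\rangle$, where
$\sigma(v,a)=(-v,a)$. Let $J\cong F^{2p^2}$ be the manifold of
$G$--equivariant maps $\widehat\Gamma\to F$. The group $\widehat\Gamma$
acts on $J$ and on $\theta_J=\boxtimes\,\theta_F$. Its central subgroup
$G$ acts diagonally, hence freely. Every involution of $\widehat\Gamma$
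acts as the interchange in a decomposition $J=F^{p^2}\times F^{p^2}$.

The Fuchsian group
$$
\Phi=\langle s_1,\dots,s_4,c\mid s_i^2=c^p=s_1s_2s_3s_4c=1\rangle
$$
acts on the upper half plane $\mathbb H$. Let $v_1,\dots,v_4$ be the
vertices $(0,0)$, $(1,0)$, $(1,1)$, $(0,1)$ of the unit square. Sending
$s_i$ to the map $z\mapsto v_i-z$ defines a surjection
$\Phi\to\Z^2\rtimes\{\pm1\}$, whose kernel is normally generated by
$c$. Sending $s_i$ to $(v_i,0)\sigma$ defines a surjection
$\Phi\to\widehat\Gamma$ which takes $c$ to a generator of $G$. Using
also the first coordinate of $\Z^2$ modulo $N$, we get a surjection
onto $(\Gamma\times\Z/N)\rtimes\langle\sigma\rangle$.

Let $C$ be the quotient of $\mathbb H$ by its kernel. Then $C/G$ is an
elliptic curve, on which $\Gamma/G\times\Z/N$ acts freely by
translations. The fixed divisor $R$ of $G$ on $C$ has degree $2p^2N$
and contains no fixed point of an involution. We use the spin structure
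$\theta_C=\OO(\frac{p-1}2R)$ with its natural linearization.

The group $\Pi=\Gamma_1\times\Gamma_2\times\Z/N$ acts freely on
$$
\widehat M=C_1\times J_1\times C_2\times J_2\ ,
$$
where $\Z/N$ acts on both curves. The quotient $M_N=\widehat M/\Pi$
maps to the abelian surface $\R^4/\Lambda_N$, where
$$
\Lambda_N=\{(x_1,y_1,x_2,y_2)\in\Z^4: x_1\equiv x_2\bmod N\}\ .
$$
Away from the images of $R_1$ and $R_2$ it is a flat bundle with fibre
$J_1\times J_2$.

The diagonal action of $\sigma$ descends to an involution of $M_N$
which covers $-1$. Its fixed locus consists of $16$ copies of
$F_1^{25}\times F_2^{49}$, of complex codimension
$$
d=2+25\dim F_1+49\dim F_2\equiv2\pmod4\ .
$$
Blow up this locus and divide by $\sigma$. The result is a smooth
projective variety $X_N$.

Finally, take all the hypersurfaces $Z_j$ of $F_1$ and $F_2$. Embed
each of them in one factor of $J_1\times J_2$, and place them in
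distinct general fibres of $X_N$. They have odd codimension. Let $X'_N$
be the blow--up of $X_N$ along their union $Z$.

\begin{lem}\label{pi1}
$X_N$ and $X'_N$ are simply connected.
\end{lem}
\begin{proof}
It suffices to consider
$M_N/\sigma=(\mathbb H^2\times J_1\times J_2)/\Psi$, where
$\Psi\subset\Phi_1\times\Phi_2$ is the preimage of
$\Lambda_N\rtimes\{\pm1\}$. Lift the action to the universal covering.
By Armstrong's theorem~\cite{ar}, $\pi_1(M_N/\sigma)$ is the lifted
group modulo the subgroup generated by elements with fixed points.

A pair of involutions in $\Psi$ has a fixed point, and it interchanges
two complementary direct factors of $\pi_1(J_1\times J_2)$. These
factors therefore have the same image, which must be abelian. They are
perfect, so the image is trivial. It remains to show that the subgroup
$I$ generated by the pairs of involutions is all of $\Psi$.

Every point reflection in $\Z^2\rtimes\{\pm1\}$ lifts to an involution
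of $\Phi_\nu$. Hence each involution of $\Phi_2$ belongs to a pair in
$\Psi$, and $I$ surjects onto $\Phi_2$. So $\Psi/I$ is a quotient of
$\Psi_1=\Psi\cap(\Phi_1\times1)$. In the same way it is a quotient of
$\Psi\cap(1\times\Phi_2)$. These subgroups commute, so $\Psi/I$ is
abelian.

The image of $\Psi_1$ in $\Z^2$ is $N\Z\oplus\Z$. Each element of this
lattice comes from a product of two pairs of involutions with the same
second entry. Thus $\Psi/I$ is generated by conjugates of
$c\in\Phi_1$, and is killed by $5$. By symmetry it is killed by $7$.
\end{proof}

We shall use Sullivan's theorem that a simply connected compact
K\"ahler manifold of complex dimension at least $3$ is determined, up
to finitely many diffeomorphism types, by its integral cohomology ring
and its Pontryagin classes. See \cite[Theorems 12.5 and 13.1]{su} and
\cite[Theorem 2.2]{KT}.

\begin{lem}\label{finite}
The $X'_N$ fall into finitely many diffeomorphism types.
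\end{lem}
\begin{proof}
The action of $G_\nu$ on $J_\nu$ alone induces actions on $M_N$ and
$X_N$. Suppose that $\operatorname{char}\kk\nmid n_\nu$. Then $G_\nu$
acts trivially on the $\kk$--cohomology of $\widehat M$, and hence of
$M_N$. It acts trivially on that of the fixed locus of $\sigma$, and
hence of the blow--up and its exceptional divisor. The same follows for
the compactly supported cohomology of the complement of this divisor,
and of its free quotient by $\sigma$. So $G_\nu$ acts trivially on
$H^*(X_N;\kk)$, and
\begin{equation}\label{local}
H^*(X_N;\Z[1/n_\nu])\cong H^*(X_N/G_\nu;\Z[1/n_\nu])\ .
\end{equation}

We claim that $X_N/G_2$ does not depend on $N$ as a smooth manifold.
Let $\mathcal M\to\R^2$ be the pullback of
$(C_1\times J_1)/\Gamma_1\to C_1/\Gamma_1$ to the universal covering of
the elliptic curve. It is independent of $N$, and
$$
M_N/G_2=(\mathcal M\times\R^2\times J_2/G_2)/\Lambda_N\ ,
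$$
where $\Lambda_N$ acts on $J_2/G_2$ through $(x_2,y_2)$ modulo $7$. The
map
$$
(x_1,y_1,x_2,y_2)\longmapsto(x_1,y_1,x_1+N(x_2-x_1),y_2)
$$
takes $\Lambda_1$ onto $\Lambda_N$. It preserves the orientation and
the first projection, and is the identity modulo $70$. So it induces a
diffeomorphism $M_1/G_2\to M_N/G_2$ commuting with $\sigma$ and $G_1$.
After an equivariant isotopy of the base, supported near the $16$
points of order at most two, it is holomorphic near the fixed locus of
$\sigma$. It then lifts to the blow--ups, which proves the claim. The
same holds for $X_N/G_1$.

As $n_1$ and $n_2$ are coprime, \eqref{local} now shows that the
torsion of $H^*(X_N;\Z)$ is independent of $N$. The claim also
identifies each $X_N/(G_1\times G_2)$ with a fixed smooth manifold
$\overline X$. The quotient map $q_N\colon X_N\to\overline X$ has
degree $35$ and is an isomorphism on rational cohomology. Modulo
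torsion, the transfer gives
$$
H^*(\overline X;\Z)\subset H^*(X_N;\Z)\subset
\tfrac1{35}H^*(\overline X;\Z)\ ,
$$
so only finitely many lattices occur.

The map $q_N$ is ramified to order $p_\nu$ along the smooth divisor
$\Sigma_\nu$ lying over $R_\nu$, and these two divisors are transverse.
In $K$--theory we therefore have
$$
TX_N-q_N^*T\overline X=\sum_\nu\big(\OO(\Sigma_\nu)-
\OO(p_\nu\Sigma_\nu)\big)\ .
$$
Now $p_\nu\Sigma_\nu$ is a fibre of the map
$X_N\to\mathbb H/\Phi_\nu=\CP^1$. So $\Sigma_\nu^2=0$ rationally, and
$q_N$ preserves the rational Pontryagin classes.

The normal bundle of $Z$ and the homotopy class of $q_N|_Z$ do not
depend on $N$. By the formulas for the cohomology and the tangent
bundle of a blow--up \cite[Sections 6.7 and 15.4]{fu}, the $X'_N$ have
the same rational cohomology ring, the same rational Pontryagin classes
and the same torsion, and only finitely many integral lattices occur.
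This leaves finitely many possibilities for the integral ring with its
Pontryagin classes. Sullivan's theorem applies by Lemma~\ref{pi1}.
\end{proof}

\begin{lem}\label{count}
$X'_N$ is spin, and $h\ge(N-1)/2$ for $X'_N$ and for all its
sufficiently small deformations.
\end{lem}
\begin{proof}
The product of our spin structures descends to a spin structure
$\theta$ on $M_N$. The involution $\sigma$ acts trivially on its fibres
along the fixed locus. As $d$ is even, $\theta$ descends to a square
root of the canonical bundle of $M_N/\sigma$. The exceptional divisor
$\mathcal E$ of $X_N$ has discrepancy $d/2-1$, so
$\theta(\frac{d-2}4\mathcal E)$ is a spin structure on $X_N$.

The fibres of $\mathcal E$ are projective spaces of dimension $d-1$, on
which $\mathcal E$ has degree $-2$. Since $\OO(-j)$ is acyclic on them
for $0<j<d$, we get
\begin{equation}\label{inv}
H^*(X_N,\theta_{X_N})=H^*(M_N,\theta)^\sigma\ .
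\end{equation}
In the same way, a blow--up in odd codimension preserves the spin
condition and the cohomology of $\theta$. So $h(X'_N)=h(X_N)$.

Decomposing under the characters $\alpha$ of $\Z/N$ gives
\begin{equation}\label{sum}
H^*(M_N,\theta)=\bigoplus_\alpha
\mathcal H_{1,\alpha}\otimes\mathcal H_{2,\alpha^{-1}}\ ,
\end{equation}
where
$$
\mathcal H_{\nu,\alpha}=\big(H^*(C_\nu,\theta)_\alpha\otimes
H^*(J_\nu,\theta)\big)^{\Gamma_\nu}\ .
$$
We claim that every $\mathcal H_{\nu,\alpha}$ is non--zero.

The direct image of $\theta_C$ on the elliptic curve
$C/(G\times\Z/N)$ is a sum of line bundles, one for each character.
Their pullbacks to $C$ are the $\OO(-jR)$ with $|j|\le(p-1)/2$, and
$j=0$ exactly when the character is trivial on $G$. So their degrees
are $-2pj$. Thus every isotypic part of $H^*(C,\theta)_\alpha$ for a
non--trivial character of $G$ has non--zero Euler characteristic.

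By Theorem~\ref{seed} and Serre duality, $H^*(F,\theta)$ contains
characters $\psi\ne1$ and $\psi^{-1}$. So $H^*(J,\theta)$ contains the
character $\psi^{2p^2-1}\psi^{-1}=\psi^{-2}\neq1$. The Heisenberg group
has just one irreducible representation with this central character.
Its dual is the only one with central character $\psi^2$, and so occurs
in $H^*(C,\theta)_\alpha$. This proves the claim.

The involution $\sigma$ interchanges the summands of~\eqref{sum} for
$\alpha$ and $\alpha^{-1}$. By~\eqref{inv}, $h(X'_N)\ge(N-1)/2$.

The locus where this inequality holds is an analytic subset of the
Kuranishi space. To show that it is the whole germ, it suffices to
consider deformations over a disc. A small deformation of a blow--up is
the blow--up of a deformation along a deformation of the
centre~\cite{ho}. So we obtain a deformation of the pair $(X_N,Z)$.
The normal bundle of $\mathcal E$ has no cohomology, so $\mathcal E$
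extends to it~\cite{kd}. The double covering branched along
$\mathcal E$ extends too. Blowing down, we get a
$\sigma$--equivariant deformation of $M_N$, and hence a
$(\Pi\rtimes\langle\sigma\rangle)$--equivariant deformation of
$\widehat M$.

Now $\widehat M$ is a product of curves of genus at least two and of
copies of $F_1$ and $F_2$. No factor has vector fields. By the
K\"unneth formula, the sum of the groups $H^i$ of the tangent sheaves
of the factors maps to that of the product bijectively for $i=1$ and
injectively for $i=2$. So the deformation is a product of deformations
of the factors. The projections to the factors are rigid maps, again
because there are no vector fields, so the group permutes the factors
as before.

In particular, the factors of $J_\nu$ are deformed to copies of a
single $G_\nu$--equivariant deformation of $F_\nu$. The deformed
components of $Z$ lift to the product and project to deformations of
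the hypersurfaces $Z_j$. So (iii) of Theorem~\ref{seed} persists. The
Euler characteristics on the curves do not change. Hence the count
above applies to the deformed manifold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{pi1} and~\ref{finite}, infinitely many of the $X'_N$ are
diffeomorphic to one simply connected manifold. Its spin structure is
unique, and $|\chi(\theta)|$ is the absolute value of its
$\hat A$--genus. Lemma~\ref{count} proves the theorem in the dimension
of the $X'_N$.

Every complex dimension which is larger by at least two is reached by
multiplying with K3 surfaces and quintic threefolds. All factors have
$H^1(\OO)=0$, so the small deformations are products. The new factors
have $\theta=\OO$, also after deformation, so they do not decrease $h$.
\end{proof}

\end{document}
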